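\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{A.\arabic{claim}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Exploring at the Margin:\\ Disentangled Experimentation with Many Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} When an agent can learn about projects she does not use, Gittins' theorem no longer tells her what to explore. Lizzeri, Shmaya, and Yariv (2024) solve her problem for two projects and conclusive Poisson news. We solve it for any number of projects and any portfolio size, when projects share a learning technology under which beliefs jump in at most one direction. This covers Brownian learning, as well as Poisson breakthroughs or breakdowns, conclusive or not. Under good news, the agent should explore the best project she does not hold. Under bad news, she should explore the worst project she does hold. The rule is the same for all priors and all decreasing discount functions. If she holds a single project, disentanglement is therefore worthless unless beliefs can jump up. With arbitrary independent projects, it at most doubles her exponentially discounted payoff, and this bound is sharp.

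\section{Introduction}

A fund holds twenty stocks and follows two hundred. A firm works with one supplier and can audit any of a dozen. A ministry runs a few programs and can commission a study of many others. Each of these decision-makers chooses what to use and, separately, what to learn about. Should she scrutinize what she has, or look at what she lacks? How much does she gain from the freedom to choose?

In the classical bandit model these questions do not arise: learning comes only from use, and the index of Gittins (1979) settles both choices. Lizzeri, Shmaya, and Yariv (2024), henceforth LSY, separate the two. They characterize optimal exploration of two projects under conclusive Poisson news, and they show that no project-by-project index describes it. This leaves the problem with many projects without an evident method of solution. Information about one project is valuable only in relation to the others, so the dynamic program has as many dimensions as there are projects.

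We show that the problem has a simple solution in a broad class of environments. An agent faces $N$ independent projects. In each period, she exploits $K$ of them and explores any one. Projects may differ in their priors, but they share a learning technology. In \emph{good news settings}, beliefs may jump up but decline only gradually. In \emph{bad news settings}, the reverse holds. News need not be conclusive, so projects can overtake one another any number of times.

Our main result, Propositions \ref{good} and \ref{bad}, is that the agent should always explore at the margin of her portfolio. In good news settings, she explores the project ranked $K+1$. In bad news settings, she explores the project ranked $K$. When beliefs move gradually in both directions, Proposition \ref{gradual} shows that the two choices are exactly equally good, and that either maximizes her expected payoff at every date at once. To follow these rules, she needs to know only the ranking of the projects and the direction in which beliefs can jump.

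These results are exact in discrete time. Proposition \ref{levy} carries them to continuous time, with divisible attention and any L\'evy signal about a binary quality whose jumps all point the same way. There, the same rules attain the optimal value as the ranking is reviewed more and more often.

We then ask what disentanglement is worth to an agent who exploits one project. In bad news settings, and under Brownian learning, the answer is nothing: the project she most wants to learn about is the one she most wants to use. With heterogeneous projects or upward jumps, the gain can be positive. Proposition \ref{bound} bounds it with no assumption of symmetry or on the form of news. With discount factor $\beta$, disentanglement multiplies the classical value by at most $1+\beta$, however many projects there are. The constant cannot be improved.

\section{Related Literature}

The closest paper is LSY. We take from it the model of disentanglement and the device of comparing policies through an auxiliary problem. For two identical projects under pure good news, LSY observe that the agent exploits one project and explores the other. Proposition \ref{good} identifies the general principle behind that example. LSY allow their two projects to differ in rewards and arrival rates, and they allow conclusive news of both signs. Our characterization does not cover those cases, although our payoff bound does.

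The learning technologies we study are those of Bolton and Harris (1999), Keller, Rady, and Cripps (2005), and Keller and Rady (2010, 2015); see Cohen and Solan (2013) for L\'evy signals. In the entangled problem with two types, Banks and Sundaram (1992) show that using the leading project is optimal. We determine when this remains so once the agent may explore elsewhere. Our payoff bound builds on the value formula of Whittle (1980) and El Karoui and Karatzas (1993), and on the prevailing charges of Weber (1992).

Several papers study learning before an irreversible choice. Nikandrova and Pancs (2018) and Ke and Villas-Boas (2019) consider two risky alternatives. Austen-Smith and Martinelli (2018) allow more, and find that with short deadlines the agent explores the best or the second best.

Rank rules also appear in the control of diffusions. Jacka, Warren, and Windridge (2011) show that running the middle one of three diffusions determines their majority outcome fastest. They note that a step taken out of turn is harmless if it would have been taken later, and wasted otherwise. That idea underlies our Claim \ref{incumbents}. The recent preprint \emph{The Brownian scanning problem over a fixed horizon} (2026) shows that following the leader and following the runner-up are both optimal in the search for a single hidden drift. Proposition \ref{gradual} is a counterpart for independent projects and arbitrary portfolios. Our main difficulty, that a project can jump past the margin, is absent from diffusion models. To handle it, we borrow the abelian property of chip-firing (Bj\"orner, Lov\'asz, and Shor, 1991; Diaconis and Fulton, 1991).

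Finally, the literature on ranking and selection studies exploration followed by one final choice. Its dynamic program is generally regarded as intractable, and guarantees typically concern asymptotic rates (Russo, 2020; Goldberger and Rudi, 2026) or constant-factor approximations (Guha and Munagala, 2007; Guha, 2026). Goel, Khanna, and Null (2009) show that exploring by the Gittins index gives a constant-factor approximation in that problem. Proposition \ref{bound} instead compares the entangled and disentangled values, and gives the exact constant. Avner, Mannor, and Shamir (2012) study decoupled exploration under a regret criterion.

\section{The Model}

There are $N\geq2$ projects and periods $t=0,1,\ldots$ The \emph{state} $x_i$ of project $i$ is its expected flow payoff given the agent's information. States lie in a countable set $S\subset[0,1]$, and initial states are arbitrary. We write $x_{(1)}\geq\cdots\geq x_{(N)}$ for the ordered states and $X_t$ for the vector of states in period $t$.

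In each period, the agent exploits $K$ projects, where $1\leq K<N$, and explores one project. If the explored project is in state $s$, it moves to state $z$ with probability $P(s,z)$, whatever else has been observed. The other projects do not move. As in LSY, exploitation itself conveys no information. A policy may be randomized and may depend on the whole history. We maintain two assumptions.
\begin{itemize}
\item[(A1)] Beliefs are a martingale: $\sum_z P(s,z)z=s$ for all $s$.
\item[(A2)] Beliefs are monotone: if $s>s'$, then $P(s,\cdot)$ first-order stochastically dominates $P(s',\cdot)$.
\end{itemize}
Both hold automatically when projects are either good or bad and exploration yields conditionally i.i.d.\ signals.

The agent optimally exploits the $K$ projects with the highest states, for a flow payoff of $M(x)=x_{(1)}+\cdots+x_{(K)}$. She chooses her exploration policy to maximize
\[
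\sum_{t\geq0}\delta_t\,\E M(X_t),\qquad\text{where }\delta_0\geq\delta_1\geq\cdots\geq0\text{ and }\sum_t\delta_t<\infty .
\]
This allows exponential discounting, finite horizons, and a random terminal date with any distribution of finite mean.

We call a project a \emph{challenger} if its state equals $x_{(K+1)}$, and a \emph{weakest incumbent} if its state equals $x_{(K)}$. When $K=1$, these are the runner-up and the leader.

In a \emph{good news setting}, a project never skips a state on its way down: if $P(s,z)>0$ and $z<s$, then no state lies strictly between $z$ and $s$. Upward moves are unrestricted. In a \emph{bad news setting}, a project never skips a state on its way up. A \emph{gradual news setting} has both properties.\footnote{When news is conclusive, our first two classes correspond to what LSY call \emph{pure} good news and \emph{pure} bad news.}

\section{A Common Learning Technology}

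\subsection{Good News Settings}

\begin{description}
\item[Example 1 (Inconclusive Breakthroughs)] A good project pays $1$ and a bad one pays $0$. Exploration yields a success with probability $4/7$ if the project is good and $1/7$ if it is bad. A success multiplies the odds of good quality by $4$, and a failure halves them. If all odds are powers of $2$, this is a good news setting.

Let $K=1$ and let the posteriors be $2/3$, $1/2$, and $1/3$. Exploring the runner-up raises next period's expected payoff to $5/7$, while exploring either other project leaves it at $2/3$. If the leader's posterior is instead $8/9$, no single signal can alter the agent's choice, and a one-period calculation offers no guidance. The next result shows that exploring the runner-up is optimal in both cases.
\end{description}

\begin{proposition}[Explore the Challenger]\label{good}
In a good news setting, it is optimal to explore a challenger in every period. This holds for all $N$ and $K$, all initial states, and all nonincreasing summable discount sequences.
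\end{proposition}

Under this policy, the agent never needs to learn about a project while she holds it. A project leaves the portfolio only by being overtaken, and $M(X_t)$ never falls.

Two kinds of deviation must be ruled out. The first is to explore an incumbent. Since an incumbent cannot fall past the challenger in one step, the resulting signal is of no immediate use. It matters only once that project has been caught, and at that point the agent would have collected it anyway. Collecting it early merely delays the rest of her learning.

The second deviation, to a project below the challenger, is harder to dismiss, because such a project can jump straight into the portfolio. To evaluate it, we group periods into \emph{trials}. A trial explores a project once and then resolves any contest with the incumbents that the signal sets off. We show that trying the challenger and then the lower project takes the same time, and ends in the same state, as trying them in the opposite order. This holds for every realization of the signals. The order therefore affects only the payoffs collected along the way, and we may compare the two orders using any continuation value we like. We use the value of an auxiliary problem with an unlimited supply of challengers. In that problem, projects are substitutes: the advantage of trying the better project shrinks as the portfolio improves and as time runs out. It is thus best to take that advantage first.

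\subsection{Bad News Settings}

Choosing which $K$ projects to hold is the same as choosing which $N-K$ to exclude. Moreover, exploration cannot affect the expected sum of all states. A bad news setting is therefore the mirror image of a good news setting with a portfolio of size $N-K$.

\begin{proposition}[Explore the Weakest Incumbent]\label{bad}
In a bad news setting, it is optimal to explore a weakest incumbent in every period, for all $N$ and $K$, all initial states, and all nonincreasing summable discount sequences. If $K=1$, this policy maximizes $\E M(X_t)$ at each date $t$ separately.
\end{proposition}

Together, the two propositions give a sharp prediction. Where news takes the form of breakdowns, the agent can confine her attention to her own portfolio. Where it takes the form of breakthroughs, she can confine it to projects outside.

\subsection{Gradual News Settings}

When beliefs never jump, both propositions apply, and more is true.

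\begin{proposition}[Either Side of the Margin]\label{gradual}
In a gradual news setting, every policy that always explores either a challenger or a weakest incumbent maximizes $\E M(X_t)$ at each date $t$.
\end{proposition}

In particular, each such policy is exactly Bayes-optimal for selecting $K$ projects after a fixed number of samples, whatever that number is.

Some restriction on jumps is needed for a rule based on ranks alone.

\begin{description}
\item[Example 2 (Jumps in Both Directions)] Let $N=2$, $K=1$, $\delta_0=\delta_1=1$, and $\delta_2=0$. Suppose that, in the relevant range, exploration moves a state by $+1$, $+4$, or $-2$ units, with probabilities $6/12$, $1/12$, and $5/12$. If the leader is one unit ahead, exploring it gains $5/12$ of a unit, while exploring the runner-up gains $3/12$. If the leader is two units ahead, the gains are $0$ and $2/12$. The optimal rank depends on the size of the lead.
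\end{description}

\subsection{Brownian, Poisson, and L\'evy News}\label{cont}

We now let time be continuous. Project $i$ pays $\theta_i\in\{0,1\}$ per unit of time. Qualities are independent, with priors $p_i\in(0,1)$. After $s$ units of attention, the log-odds of project $i$ are $\log\frac{p_i}{1-p_i}+Y_i(s)$, where $Y_i$ is the log-likelihood ratio of its signals. Given $\theta_i=\theta$, the process $Y_i$ is a L\'evy process with a law $Q_\theta$ common to all projects. Conclusive news, if there is any, sends it to $+\infty$ or $-\infty$ at an exponential time. We assume that it is not identically zero.

Brownian signals produce no jumps in $Y_i$. Poisson breakthroughs produce only upward jumps, and Poisson breakdowns only downward jumps. Either kind of jump can be combined with Brownian signals, and jumps may have many sizes.

The agent may split her unit of attention freely. Following Mandelbaum (1987), a policy specifies the cumulative attention $T_i(t)$ given to each project. These processes are continuous and nondecreasing, they sum to $t$, and the event $\{T_i(t)\leq s_i\text{ for all }i\}$ depends only on the paths $Y_i$ up to the times $s_i$ and on independent randomization. Let $u(t)$ be the expected sum of the $K$ highest posteriors at time $t$. The payoff is $\int_0^\infty\rho(t)u(t)\,dt$, where $\rho\geq0$ is nonincreasing and integrable.

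Ranks can now change infinitely often, so we review them on a grid. Fix $h>0$, and let the grid consist of the multiples of $h$ together with $\pm\infty$. The \emph{challenger grid rule} first explores each project until its log-odds lie on the grid. It then repeatedly picks a challenger and explores it until its log-odds reach a different grid point. The \emph{incumbent grid rule} does the same with a weakest incumbent.

\begin{proposition}[Optimal Exploration with L\'evy News]\label{levy}
If $Y_i$ has no downward jumps, the payoff of the challenger grid rule converges, as $h\to0$, to the supremum of payoffs over all policies. If $Y_i$ has no upward jumps, the same holds for the incumbent grid rule. If there are no jumps at all, or if $K=1$ and there are no upward jumps, the corresponding convergence also holds for $u(t)$ at each date $t>0$.
\end{proposition}

\section{The Value of Disentanglement}

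Throughout this section, $K=1$. Let $\Pi^D$ be the agent's optimal payoff, and let $\Pi^E$ be her optimal payoff when she must explore the project she exploits.

\subsection{When Disentanglement Matters}

\begin{corollary}[The Role of Upward Jumps]\label{zero}\leavevmode
\begin{itemize}
\item In bad news settings, including gradual ones, $\Pi^D=\Pi^E$. The same holds in the model of Section \ref{cont} when there are no upward jumps.
\item In good news settings with $\delta_1>0$, we have $\Pi^D>\Pi^E$ whenever the initial leader is unique and the runner-up can jump strictly above it.
\end{itemize}
\end{corollary}

The payoff under partial entanglement, as defined by LSY, lies between $\Pi^E$ and $\Pi^D$. With a common Brownian or breakdown technology, it is therefore the same at every degree of entanglement.

\subsection{Arbitrary Projects}

We now drop the common technology and all restrictions on news. Project $i$ has its own filtration $(\mathcal F^i_n)$, where $n$ counts the times it has been explored. The filtrations are independent across projects. The expected flow payoff $m^i_n$ is any bounded nonnegative martingale. In particular, some projects may be safe. Discounting is exponential: $\delta_t=(1-\beta)\beta^t$ with $\beta\in(0,1)$.

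The Gittins index of project $i$ is
\[
\nu^i_n=\operatorname*{ess\,sup}_{\sigma>n}\ \frac{\E\big[\sum_{k=n}^{\sigma-1}\beta^k m^i_k\mid\mathcal F^i_n\big]}{\E\big[\sum_{k=n}^{\sigma-1}\beta^k\mid\mathcal F^i_n\big]},
\]
where $\sigma$ ranges over stopping times. Let $G_1,\ldots,G_N$ be independent of each other and of everything else, with $\Pr(G_i\geq n)=\beta^n$ for $n\geq0$. Set $\kappa_i=\min_{0\leq k\leq G_i}\nu^i_k$, and let $\kappa_{(1)}$ and $\kappa_{(2)}$ be the largest and second largest of these variables. The classical value is known to be $\Pi^E=\E\kappa_{(1)}$. The gain from disentanglement turns out to be governed by $\kappa_{(2)}$.

\begin{proposition}[A Sharp Bound on the Value of Disentanglement]\label{bound}
For any number of independent projects,
\[
\Pi^D\ \leq\ \Pi^E+\beta\,\E\kappa_{(2)}\ \leq\ (1+\beta)\,\Pi^E .
\]
For each $\beta$, the constant $1+\beta$ is the best possible. In continuous time, with exponential discounting and bounded nonnegative right-continuous martingales, $\Pi^D\leq2\Pi^E$.
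\end{proposition}

The bound is approached when the agent has one safe project and many long shots, each with the same index as the safe project. An entangled agent gains nothing from the long shots, because the safe payoff she forgoes while testing them exactly offsets the value of her discoveries. A disentangled agent collects both. The proposition says that no environment does better. An investor who can research only what she owns thus secures at least half of the payoff of one who can research anything.

\section{Concluding Remarks}

Disentangled exploration admits no index in general. With a common learning technology and one-sided jumps, it needs none: the agent explores at the margin of her portfolio, on the side from which a jump can cross it. For arbitrary independent projects, the classical model captures at least half of the attainable payoff from exploiting one of them.

We do not characterize the optimal policy when technologies differ across projects, or when beliefs jump both ways. Example 2 shows that ranks no longer suffice in the latter case. The simplicity of the rules found here may make it feasible to study teams, delegation, and competition with more than two disentangled projects.

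\section{Appendix}

\subsection{Preliminaries}

For a bounded function $g$ on $S^N$, let $P_ig(x)=\sum_zP(x_i,z)g(z,x_{-i})$. The operators $P_1,\ldots,P_N$ commute. Define
\[
V_0=M,\qquad V_t(x)=P_jV_{t-1}(x)\quad\text{for a challenger }j\text{ at }x .
\]
By induction, $V_t$ is symmetric and does not depend on how ties are broken. It is the expected flow payoff at date $t$ under the \emph{challenger rule}, which always explores a challenger.

\begin{claim}[Exploring an Incumbent]\label{incumbents}
Suppose $P$ never skips a state on the way down, and (A1) holds at every state except possibly the smallest. If $x_i\geq x_{(K+1)}$, then $V_t(x)\geq P_iV_{t-1}(x)$ for all $t\geq1$.
\end{claim}

\begin{proof}
If $x_i=x_{(K+1)}$, equality holds. Otherwise, let $j$ be a challenger, so that $x_i>x_j$. After $i$ is explored, its state is still at least $x_j$. Hence $j$ is still a challenger, and the same $K$ projects still form an optimal portfolio.

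For $t=1$, this and (A1) give $P_iM(x)=M(x)$. Also $P_jM(x)\geq M(x)$, because some optimal portfolio excludes $j$. For $t\geq2$, since $j$ remains a challenger after $i$ is explored,
\begin{equation}\label{commute}
V_t(x)-P_iV_{t-1}(x)=P_jV_{t-1}(x)-P_iP_jV_{t-2}(x)=P_j\big(V_{t-1}-P_iV_{t-2}\big)(x).
\end{equation}
At most $K-1$ projects are strictly above $x_i$ at $x$, so at most $K$ are after $j$ is explored. Project $i$ therefore still satisfies the hypothesis of the claim, and (\ref{commute}) is nonnegative by induction on $t$.
\end{proof}

When $N=K+1$, every project satisfies $x_i\geq x_{(K+1)}$. In that case $V_t=\max_iP_iV_{t-1}$, so the challenger rule is optimal at each date.

Now fix a good news setting and a state $c\in S$. The \emph{auxiliary problem} $\Gamma_c$ has $K+1$ projects with states in $S\cap[c,1]$. Whenever exploration would move a project to $z$, it moves instead to $z\vee c=\max\{z,c\}$. It is as if any project falling below $c$ were replaced by a fresh one in state $c$. Let $F_t$ be the expected flow payoff at date $t$ in $\Gamma_c$ under the challenger rule, which here explores a lowest project.

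\begin{claim}[Projects Are Substitutes]\label{sub}
For each $t$, the function $F_t$ is nondecreasing and has decreasing differences in every pair of coordinates.
\end{claim}

\begin{proof}
Let $\hat P$ be the kernel of $\Gamma_c$. It agrees with $P$ at every state above $c$, because $P$ cannot skip $c$ on the way down. It therefore satisfies the hypotheses of Claim \ref{incumbents}. Hence $F_t=\max_i\hat P_iF_{t-1}$, and the maximum is attained by any lowest project. The kernel $\hat P$ also satisfies (A2), so each $\hat P_i$ preserves monotonicity and decreasing differences. The function $F_0(x)=\sum_ix_i-\min_ix_i$ has both properties. Monotonicity of $F_t$ follows at once.

Suppose $F_{t-1}$ has decreasing differences. Let $x\leq x'$ differ in two coordinates, and let $y$ and $y'$ be the other two corners of the rectangle they span. We must show that $F_t(x)+F_t(x')\leq F_t(y)+F_t(y')$. Cut both sides of the rectangle at every value that is a coordinate of $x$ or $x'$. The inequality adds up over the resulting cells, so we may assume that no coordinate of $x$ or $x'$ lies strictly inside either side.

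Among the projects that are lowest at $x$, let $j$ minimize $x'_j$. If $x_l>x_j$, then $x'_l\geq x_l\geq x'_j$. So $j$ is lowest at both $x$ and $x'$, and
\[
F_t(x)+F_t(x')=\hat P_jF_{t-1}(x)+\hat P_jF_{t-1}(x')\leq\hat P_jF_{t-1}(y)+\hat P_jF_{t-1}(y')\leq F_t(y)+F_t(y').\qedhere
\]
\end{proof}

We return to the original problem. Rank projects by their states, breaking ties by their labels. Suppose at most $K$ projects are strictly above $c$. A \emph{trial} of a project whose state is at most $c$ proceeds as follows. Explore that project once. Then, as long as $K+1$ projects are strictly above $c$, explore the lowest-ranked of them. A trial may last forever.

\begin{claim}[Trials Commute]\label{abelian}
Let $j\neq k$ have states at most $c$. Consider a trial of $j$ followed by a trial of $k$, and the same two trials in the opposite order. These can be coupled so that their total durations are equal and, when finite, they end at the same vector of states.
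\end{claim}

\begin{proof}
Draw in advance the sequence of states that each project will visit, and use the same sequences under both orders. Start from the configuration in which $j$ and $k$ have each taken their first step. Call it \emph{legal} to explore a project if it is strictly above $c$ and at least $K$ projects outrank it.

Under either order, delete the opening steps of the two trials. What remains is a legal sequence of moves from this configuration. Indeed, each remaining move explores a project that is above $c$ and is outranked by $K$ others. During the first trial, those $K$ do not include the project awaiting its trial, so it is immaterial that we have advanced that project early. The sequence is finite exactly when both trials end, and no legal move is then left.

Next, if $i\neq l$ are both legal, then $i$ is still legal after $l$ is explored. If $l$ outranks $i$, the $K$ projects that outrank $l$ do not move, and they outrank $i$. If $l$ does not outrank $i$, the projects that do outrank $i$ do not move.

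Let $w$ be a finite legal sequence that leaves no legal move, and let $w'$ be any nonempty legal sequence from the same configuration. The first move $i$ of $w'$ stays legal until it is made, so it occurs in $w$. By the previous paragraph, bringing its first occurrence to the front of $w$ keeps $w$ legal, and it does not change the final configuration. By induction on the length of $w$, the sequence $w'$ is no longer than $w$, and it is a rearrangement of $w$ if it also leaves no legal move. Thus, if either order ends, both do, having explored each project equally often.
\end{proof}

\subsection{A Common Learning Technology: Proofs}

\begin{proof}[Proof of Proposition \ref{good}]
Since $\delta_t=\sum_{T\geq t}(\delta_T-\delta_{T+1})$, it suffices to show that the challenger rule maximizes $\sum_{t=0}^T\E M(X_t)$ for every $T$. Let $W_T=V_0+\cdots+V_T$, with $W_T=0$ for $T<0$. The case $T=0$ is trivial. Suppose $W_{T-1}$ is the optimal value for horizon $T-1$. We must show that
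\begin{equation}\label{bellman}
W_T(x)\geq M(x)+P_kW_{T-1}(x)\quad\text{for every project }k .
\end{equation}
Let $j$ be a challenger, and write $c=x_j$ and $b=x_k$. If $b\geq c$, then (\ref{bellman}) follows by summing Claim \ref{incumbents} over dates. Assume $b<c$.

\medskip\noindent\emph{Step 1: Two policies.} The \emph{deviation} runs a trial of $k$, then a trial of $j$, and then follows the challenger rule. The \emph{swap} runs a trial of $j$, then a trial of $k$, and then follows the challenger rule.

There are $K$ projects other than $j$ and $k$ with states at least $c$. During the trials, they are explored only when strictly above $c$, so they never fall below $c$. It follows that $j$ is a challenger when the deviation's first trial ends. Every move of the deviation after the first thus explores a challenger, and its payoff is the right side of (\ref{bellman}). The swap begins by exploring $j$, so by the induction hypothesis its payoff is at most $M(x)+P_jW_{T-1}(x)=W_T(x)$. It is enough to show that the swap does at least as well as the deviation.

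\medskip\noindent\emph{Step 2: Changing the continuation value.} Let $L$ denote the ordered list of the $K$ highest states. Consider either trial, of a project in state $s\leq c$, and suppose its first step leads to $z$. The rest of the trial is the challenger rule in $\Gamma_c$, started from $(L,z\vee c)$ and stopped when the lowest state equals $c$. The flow payoffs agree as well, since all remaining projects are at or below $c$. In particular, the joint law of the trial's duration $\sigma$, its flow payoffs, and the final list $L'$ depends only on $s$ and $L$. Moreover, $L'\geq L$ in every coordinate, since the explored project is always the lowest of the $K+1$.

For a family of functions $g_n(L)$, with $g_n=0$ for $n<0$, define
\[
(B_sg)_n(L)=\E\Big[\sum_{t<\sigma,\ t\leq n}M(X_t)+g_{n-\sigma}(L')\Big],
\]
where the last term is zero if $\sigma=\infty$. This is the payoff over horizon $n$ from a trial followed by the continuation value $g$. Let
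\[
f_n(L)=\sum_{t=0}^nF_t(L,c).
\]
By Claim \ref{abelian}, the time and state at which the second trial ends have the same law under the swap and the deviation. The difference between their payoffs is therefore unchanged if we replace the continuation value $W$ by $f$. That difference equals
\begin{equation}\label{diff}
(B_cB_bf)_T(L)-(B_bB_cf)_T(L).
\end{equation}

\medskip\noindent\emph{Step 3: Signing the difference.} After its first step, a trial followed by $f$ is simply the challenger rule in $\Gamma_c$. Hence, for $n\geq0$,
\[
(B_sf)_n(L)=F_0(L,c)+\sum_{t=0}^{n-1}\sum_zP(s,z)F_t(L,z\vee c).
\]
Taking $s=c$ gives $B_cf=f$. Now let $g=f-B_bf$, so that
\[
g_n(L)=\sum_{t=0}^{n-1}\ \sum_z\big[P(c,z)-P(b,z)\big]F_t(L,z\vee c).
\]
By Claim \ref{sub}, the function $z\mapsto F_t(L,z\vee c)$ is nondecreasing, and so is $z\mapsto F_t(L,z\vee c)-F_t(L',z\vee c)$ whenever $L'\geq L$. By (A2), each inner sum is then nonnegative and nonincreasing in $L$. So $g_n(L)$ is nonnegative, nondecreasing in $n$, and nonincreasing in $L$. Using $B_cf=f$ twice, we can write (\ref{diff}) as
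\[
(B_cB_bf-B_cf)_T(L)+(f-B_bf)_T(L)=g_T(L)-\E\,g_{T-\sigma}(L'),
\]
where $(\sigma,L')$ is the outcome of a trial from state $c$. This is nonnegative because $\sigma\geq1$ and $L'\geq L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
Replace each state $s$ by $1-s$. This preserves (A1) and (A2) and turns a bad news setting into a good news setting. If $M'$ denotes the sum of the $N-K$ highest reflected states, then
\[
M(x)=\sum_ix_i-(N-K)+M'(1-x).
\]
By (A1), the expectation of $\sum_ix_i$ at each date does not depend on the policy. The problem is thus equivalent to the reflected one with portfolio size $N-K$, whose challengers are the weakest incumbents of the original problem. Proposition \ref{good} gives the first statement. If $K=1$, the reflected portfolio has size $N-1$, and the remark after Claim \ref{incumbents} gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradual}]
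We show by induction on $t$ that $V_t\geq P_iV_{t-1}$ for all $i$. By Claim \ref{incumbents}, we may assume $x_i<x_j$, where $j$ is a challenger. After $i$ is explored, its state is at most $x_j$, so $j$ is still a challenger and $M$ is unchanged. For $t=1$, this gives $P_iM(x)=M(x)\leq P_jM(x)$. For $t\geq2$, identity (\ref{commute}) holds, and its right side is nonnegative by induction.

Thus $V_t$ is the optimal value for date $t$, and exploring any challenger attains the maximum in the Bellman equation. By reflection, so does exploring any weakest incumbent.
\end{proof}

\subsection{L\'evy News: Proofs}

By reflection, it suffices to treat the case without downward jumps. Write $Y$ for a generic $Y_i$ and $\E_\theta$ for expectation under $Q_\theta$. Since $Y$ is a log-likelihood ratio, it is finite under $Q_0$, and
\begin{equation}\label{lr}
Q_1\big(A\cap\{Y(s)<\infty\}\big)=\E_0\big[e^{Y(s)}\mathbf 1_A\big]
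\end{equation}
for every event $A$ determined by time $s$. The same holds at finite stopping times.

A \emph{round} explores a project from one grid point until its log-odds reach another. Let $D$ be its duration, and let $d_\theta=\E_\theta D>0$. Let $e_h$ be the supremum, over both qualities and all histories, of the expected time left in a round or in the initial approach to the grid.

\begin{claim}[Rounds Keep Time]\label{clock}
As $h\to0$, we have $e_h\to0$ and $d_0/d_1\to1$. Also, $\E_\theta D^2\leq2e_hd_\theta$.
\end{claim}

\begin{proof}
By (\ref{lr}), $\E_0e^{Y(s)}\leq1$. As $Y$ is not identically zero, it is not nondecreasing under $Q_0$. A L\'evy process without downward jumps that is not nondecreasing enters $(-\infty,0)$ immediately, almost surely (Bertoin, 1996, Chapter VII). By (\ref{lr}), this also holds under $Q_1$.

Fix $\ell>0$. It follows that, under either quality, $Y$ falls by $2h$ within a window of length $\ell$ with probability at least $q_h$, where $q_h\to1$. Such a fall visits two grid points, so it ends the round or the approach. Using successive windows, $e_h\leq\ell/q_h$. Since $\ell$ is arbitrary, $e_h\to0$. Further, $\E_\theta D^2=2\E_\theta\int_0^D(D-s)\,ds\leq2e_hd_\theta$.

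Before a round ends, $-h<Y<\infty$. So (\ref{lr}) gives $d_1=\E_0\int_0^De^{Y(s)}ds\geq e^{-h}d_0$. For the reverse bound, fix $\varepsilon>0$ and let $\zeta$ be the first time that $Y\geq\varepsilon$. Then
\[
d_0=\E_1\int_0^De^{-Y(s)}ds\geq e^{-\varepsilon}\,\E_1[D\wedge\zeta]\geq e^{-\varepsilon}\big(d_1-e_hQ_1(\zeta<D)\big).
\]
Take a smooth $\phi$ with values in $[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\varepsilon,\infty]$. The generator of $Y$ under $Q_1$, applied to $\phi$, is bounded by a constant $C_\varepsilon$. By Dynkin's formula, $Q_1(\zeta<D)\leq\E_1\phi(Y(D\wedge\zeta))\leq C_\varepsilon d_1$. Hence $\liminf_{h\to0} d_0/d_1\geq e^{-\varepsilon}$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levy}]
Write $d=d_1$. By convention, a round spent on a project whose quality is known lasts $d$ and changes nothing.

\medskip\noindent\emph{Step 1: Rounds form a good news setting.} A project's posteriors at the ends of its rounds form a Markov chain on a countable set. The chain satisfies (A1) by optional stopping, and it never skips a state on the way down. Let $\xi$ be the change in log-odds over a round. By (\ref{lr}), $Q_1(\xi=y)=e^yQ_0(\xi=y)$ for finite $y$, and $Q_0(\xi=\infty)=0$. So $\xi$ is stochastically larger under $Q_1$ than under $Q_0$. A higher posterior raises both the starting point and the weight on $Q_1$, which gives (A2).

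A \emph{round policy} brings all projects to the grid, which takes expected time at most $Ne_h$, and then chooses a project for each round on the basis of what it has seen. Let $X_n$ be the posteriors after $n$ rounds, and let $D_1,D_2,\ldots$ be the durations. Let $v_n$ be the value of $\E M(X_n)$ under the challenger grid rule. The law of $X_0$ is the same for all round policies, so Proposition \ref{good} gives
\begin{equation}\label{rounds}
\sum_{m=0}^n\E M(X_m)\leq\sum_{m=0}^nv_m .
\end{equation}
By Claim \ref{clock}, given the past, each $D_m$ has mean $d(1+o(1))$ and second moment $o(d)$. Therefore, as $h\to0$,
\begin{equation}\label{lln}
\E\big(D_1+\cdots+D_n-nd\big)^2\to0\qquad\text{and}\qquad\E\max_{m\leq n}D_m^2\to0,
\end{equation}
uniformly over round policies and over $n$ with $nd$ bounded.

\medskip\noindent\emph{Step 2: Any policy can be shadowed.} Given an arbitrary policy $(T_i)$, define a round policy, its \emph{shadow}, as follows. Suppose the shadow has so far seen the path of each project $i$ up to time $a_i$. It simulates the given policy until the first time that some $T_i$ reaches $a_i$. That event \emph{triggers} its next round, on project $i$, with ties broken by label. The simulation uses only paths that the shadow has already seen.

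Let $n(t)$ be the number of rounds triggered by time $t$. After $n$ rounds, the shadow knows whether $n(t)\leq n$. If so, it also knows the portfolio that the given policy holds at time $t$. Thus
\[
u(t)\leq\E M(X_n)+K\Pr(n(t)>n).
\]
If $n(t)>n$, then by time $t$ the given policy has run through all of the first $n$ rounds, except at most one per project. In that case, $\sum_{m\leq n}D_m-N\max_{m\leq n}D_m\leq t$. Fix $\eta>0$. By (\ref{lln}),
\begin{equation}\label{upper}
u(t)\leq\E M\big(X_{\lceil(t+\eta)/d\rceil}\big)+o(1),
\end{equation}
uniformly over policies and bounded $t$.

\medskip\noindent\emph{Step 3: Comparison.} Let $u^h$ be the expected flow payoff under the challenger grid rule. If $t\geq nd+\eta$, then by (\ref{lln}) the rule completes $n$ rounds by time $t$ with probability $1-o(1)$. Hence, uniformly over bounded $t$,
\begin{equation}\label{lower}
u^h(t)\geq v_n-o(1)\quad\text{whenever }t\geq nd+\eta .
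\end{equation}
Fix a horizon $H$. Combining (\ref{upper}), (\ref{rounds}), and (\ref{lower}), and using $0\leq v_n\leq K$, we obtain
\begin{equation}\label{sandwich}
\int_0^Hu(t)\,dt\ \leq\ d\sum_{n=0}^{\lceil(H+\eta)/d\rceil}v_n+o(1)\ \leq\ \int_0^Hu^h(t)\,dt+2K\eta+o(1).
\end{equation}
Since $\eta$ is arbitrary, this proves the result when $\rho=\mathbf 1_{[0,H)}$. In general, $\rho=\int\mathbf 1_{[0,H)}\,\mu(dH)$ almost everywhere, for a measure $\mu$ with $\int H\,\mu(dH)<\infty$. The shortfall at horizon $H$ is at most $KH$, so dominated convergence applies.

Finally, consider the cases in the last sentence of the proposition. By Propositions \ref{bad} and \ref{gradual}, we then have $\E M(X_n)\leq v_n$ for each $n$. So (\ref{upper}) and (\ref{lower}) give $u(t-3\eta)\leq\liminf_{h\to0}u^h(t)$ for every policy. Each $T_i(t)$ is a stopping time for $Y_i$ once the other projects' paths and the randomization are added to its filtration. L\'evy processes are quasi-left-continuous, so $u$ is left-continuous. Letting $\eta\to0$ completes the proof.
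\end{proof}

\subsection{The Value of Disentanglement: Proofs}

\begin{proof}[Proof of Corollary \ref{zero}]
In a bad news setting with $K=1$, the policy of Proposition \ref{bad} explores and exploits a leader, so it is available to an entangled agent.

In continuous time, let an entangled agent follow the incumbent grid rule and exploit whichever project she is exploring. Her reward in round $n$ is $\theta_iD_n$, where $i$ is the leader at $X_{n-1}$. Its conditional mean is $M(X_{n-1})d_1$. By (\ref{lln}), the first $\lfloor H/d\rfloor$ rounds overrun time $H$ by $o(1)$ in expectation. Her expected reward up to time $H$ is thus at least $d\sum_{n<H/d}v_n-o(1)$. By the first inequality in (\ref{sandwich}), this matches the disentangled optimum in the limit. General $\rho$ is handled as before.

For the second statement, an entangled agent who does not exploit the leader $i$ in period $0$ loses at least $\delta_0(x_{(1)}-x_{(2)})>0$. If she does exploit it, she must also explore it. By Proposition \ref{good}, her payoff is then at most $\delta_0M(x)+\sum_{t\geq1}\delta_tP_iV_{t-1}(x)$. By Claim \ref{incumbents}, $P_iV_{t-1}(x)\leq V_t(x)$ for all $t\geq1$. The inequality is strict for $t=1$, because $P_iM(x)=M(x)$ while the runner-up can overtake the leader.
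\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
We use the formula of Whittle (1980), established for general independent filtrations by El Karoui and Karatzas (1993). With $\sigma_i(y)=\inf\{n:\nu^i_n\leq y\}$, it states that
\[
\Pi^E=\int_0^\infty\Big(1-\prod_i\E\beta^{\sigma_i(y)}\Big)dy,
\]
and that the analogous formula holds conditionally at any later stage. Since $\Pr(\kappa_i\leq y)=\E\beta^{\sigma_i(y)}$, this says that $\Pi^E=\E\kappa_{(1)}$. Apply the formula to project $i$ alone from stage $n$. The value of that problem is $m^i_n$, by the martingale property. So, for an independent variable $G$ distributed like the $G_i$,
\begin{equation}\label{fair}
m^i_n=\E\Big[\min_{n\leq k\leq n+G}\nu^i_k\ \Big|\ \mathcal F^i_n\Big].
\end{equation}
In particular, $\E\kappa_i=m^i_0$.

\medskip\noindent\emph{The bound.} Fix a disentangled policy. Let $a_t$ be the project it explores in period $t$, and let $n_i(t)$ be the number of times it has explored $i$ before period $t$. Define
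\[
\tau=\min\{t:n_{a_t}(t)=G_{a_t}\},\qquad j=a_\tau,\qquad n_i=n_i(\tau).
\]
The event $\{\tau=t\}$ says that $G_{a_t}=n_{a_t}(t)$ and that $G_i\geq n_i(t)$ for all other $i$. Conditional on all the projects' information and the policy's randomization, it has probability $(1-\beta)\beta^t$. So $\tau$ is independent of these, and the policy's payoff is at most $\E\max_im^i_{n_i}$.

Let $G$ be a fresh geometric variable. Put $G'_j=G$ and $G'_i=G_i-n_i$ for $i\neq j$. By memorylessness, the $G'_i$ have the same law as $G$ and are independent of $\tau$, the projects' information, and the randomization. Define
\[
\kappa'_i=\min_{n_i\leq k\leq n_i+G'_i}\nu^i_k .
\]
By (\ref{fair}) and independence across projects, $m^i_{n_i}$ is the expectation of $\kappa'_i$ given $\tau$ and the agent's information at that date. This has two consequences. First, the policy's payoff is at most $\E\max_i\kappa'_i$. Second, $\E\kappa'_i=m^i_0=\E\kappa_i$, so $Z=\sum_i(\kappa'_i-\kappa_i)$ has mean zero.

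For $i\neq j$, we have $\kappa'_i\geq\kappa_i$, since $\kappa'_i$ is a minimum over fewer stages. As all indices are nonnegative,
\[
\max_i\kappa'_i\leq\kappa'_j+\max_{i\neq j}\kappa_i+\sum_{i\neq j}(\kappa'_i-\kappa_i)=\kappa_j+\max_{i\neq j}\kappa_i+Z\leq\kappa_{(1)}+\kappa_{(2)}+Z .
\]
If $G=0$, then also $\kappa'_j=\nu^j_{n_j}\geq\kappa_j$, and we have the better bound $\max_i\kappa'_i\leq\kappa_{(1)}+Z$. The event $\{G\geq1\}$ has probability $\beta$ and is independent of the $\kappa_i$. Taking expectations gives $\Pi^D\leq\E\kappa_{(1)}+\beta\,\E\kappa_{(2)}\leq(1+\beta)\Pi^E$.

\medskip\noindent\emph{Sharpness.} Take one safe project that pays $1$, and $N-1$ risky projects. Each risky project pays $R=(1-\beta+\beta p)/p$ with probability $p$ and $0$ otherwise, and one exploration reveals which. Its initial index is $pR/(1-\beta+\beta p)=1$. So $\kappa_{(1)}=1$ and $\Pi^E=1$. A disentangled agent can exploit the safe project while testing the risky ones in turn, switching when she finds a good one. As $N\to\infty$, her payoff tends to
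\[
1+(R-1)\frac{\beta p}{1-\beta+\beta p}=1+\frac{\beta(1-\beta)(1-p)}{1-\beta+\beta p},
\]
which tends to $1+\beta$ as $p\to0$.

\medskip\noindent\emph{Continuous time.} Let $r$ be the discount rate. Shadow any policy as in the proof of Proposition \ref{levy}, now with rounds of a fixed length $\Delta$ and no initial approach. At most $\lfloor t/\Delta\rfloor+N$ rounds are triggered by time $t$. Let $\Pi^D_\Delta$ and $\Pi^E_\Delta$ be the values of the discrete problems whose periods are these rounds, with $\beta=e^{-r\Delta}$. Then
\[
\Pi^D\leq\beta^{-N}\Pi^D_\Delta\leq2\beta^{-N}\Pi^E_\Delta\leq2\beta^{-N}\Pi^E .
\]
The last inequality holds because an entangled agent may keep a project for a whole round, earning its current expected payoff on average throughout. Now let $\Delta\to0$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
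\item Austen-Smith, D. and C. Martinelli (2018). Optimal exploration. Working paper.
\item Avner, O., S. Mannor, and O. Shamir (2012). Decoupling exploration and exploitation in multi-armed bandits. In \emph{ICML}.
\item Banks, J. S. and R. K. Sundaram (1992). A class of bandit problems yielding myopic optimal strategies. \emph{Journal of Applied Probability} 29, 625--632.
\item Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.
\item Bj\"orner, A., L. Lov\'asz, and P. W. Shor (1991). Chip-firing games on graphs. \emph{European Journal of Combinatorics} 12, 283--291.
\item Bolton, P. and C. Harris (1999). Strategic experimentation. \emph{Econometrica} 67, 349--374.
\item \emph{The Brownian scanning problem over a fixed horizon} (2026). arXiv:2612.07553.
\item Cohen, A. and E. Solan (2013). Bandit problems with L\'evy processes. \emph{Mathematics of Operations Research} 38, 92--107.
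\item Diaconis, P. and W. Fulton (1991). A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rendiconti del Seminario Matematico, Universit\`a e Politecnico di Torino} 49, 95--119.
\item El Karoui, N. and I. Karatzas (1993). General Gittins index processes in discrete time. \emph{Proceedings of the National Academy of Sciences} 90, 1232--1236.
\item Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \emph{Journal of the Royal Statistical Society, Series B} 41, 148--164.
\item Goel, A., S. Khanna, and B. Null (2009). The ratio index for budgeted learning, with applications. In \emph{SODA}.
\item Goldberger, M. and N. Rudi (2026). A simple and general approach to top-$k$ selection. arXiv:2610.26407.
\item Guha, S. (2026). Budgeted Bayesian bandits for future utilization. arXiv:2610.24156.
\item Guha, S. and K. Munagala (2007). Approximation algorithms for budgeted learning problems. In \emph{STOC}.
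\item Jacka, S., J. Warren, and P. Windridge (2011). Minimizing the time to a decision. \emph{Annals of Applied Probability} 21, 1795--1826.
\item Ke, T. T. and J. M. Villas-Boas (2019). Optimal learning before choice. \emph{Journal of Economic Theory} 180, 383--437.
\item Keller, G. and S. Rady (2010). Strategic experimentation with Poisson bandits. \emph{Theoretical Economics} 5, 275--311.
\item Keller, G. and S. Rady (2015). Breakdowns. \emph{Theoretical Economics} 10, 175--202.
\item Keller, G., S. Rady, and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.
\item Lizzeri, A., E. Shmaya, and L. Yariv (2024). Disentangling exploration from exploitation. arXiv:2404.19116.
\item Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15, 1527--1556.
\item Nikandrova, A. and R. Pancs (2018). Dynamic project selection. \emph{Theoretical Economics} 13, 115--143.
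\item Russo, D. (2020). Simple Bayesian algorithms for best-arm identification. \emph{Operations Research} 68, 1625--1647.
\item Weber, R. (1992). On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability} 2, 1024--1033.
\item Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society, Series B} 42, 143--149.
\end{list}

\end{document}
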